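\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dsp}{d_{\mathrm{sp}}}
\newcommand{\ddiv}{d_{\mathrm{div}}}
\newcommand{\ind}{\mathbf{i}}

\title{Rainbow $H$-factors in randomly coloured\\ randomly perturbed dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a fixed graph and let $G$ be an $n$-vertex graph with minimum degree at least $\alpha n$. How large must $p$ be for $G\cup\Gnp$ to contain an $H$-factor asymptotically almost surely? The answer was known for small $\alpha$, and for special graphs such as cliques. For every $H$, and every $\alpha$ outside a finite set depending on $H$, we show that the threshold is $n^{-1/d}$ for an explicit $d=d(H,\alpha)$, except in an explicitly described family of cases. In those cases it is larger by a factor between $(\ln n)^{1/e(H)}$ and $\ln n$. The answer is governed by three obstructions, two of which play no role for cliques. The same bounds hold for rainbow $H$-factors when the edges are coloured uniformly at random, even if the number of colours equals the number of edges of the factor.
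\end{abstract}

\section{Introduction}

An \emph{$H$-factor} of a graph is a collection of vertex-disjoint copies of $H$ covering all of its vertices. The theorem of Hajnal and Szemer\'edi~\cite{HS} gives the minimum degree which forces a clique factor. K\"uhn and Osthus~\cite{KO}, following work of Koml\'os~\cite{Kom}, found this degree up to an additive constant for every $H$. For random graphs, Johansson, Kahn, and Vu~\cite{JKV} determined the threshold for an $H$-factor when $H$ is strictly balanced, and its exponent for every $H$.

The model of Bohman, Frieze, and Martin~\cite{BFM} lies between these two settings. Write $\G_{\alpha,n}$ for the family of graphs on $[n]$ with minimum degree at least $\alpha n$, fix a \emph{seed} $G\in\G_{\alpha,n}$, and add the edges of $\Gnp$. Balogh, Treglown, and Wagner~\cite{BTW} found the threshold for an $H$-factor in this model when $\alpha$ is small in terms of $H$; see also~\cite{NPe}. Han, Morris, and Treglown~\cite{HMT} found it for cliques and all but finitely many $\alpha$. The remaining values of $\alpha$ for cliques are treated in~\cite{BPSS,AKR,AKRT}, and cycles are treated in~\cite{BPSS2}. To the best of our knowledge, the problem has remained open for general $H$ and $\alpha$.

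Suppose now that each edge of $G\cup\Gnp$ receives an independent uniformly random colour from $[r]$. A subgraph is \emph{rainbow} if its edges have distinct colours. For $p=C/n$, rainbow Hamilton cycles were found by Anastos and Frieze~\cite{AF} with $O(n)$ colours, by Aigner-Horev and Hefetz~\cite{AH} with $(1+o(1))n$ colours, and by Katsamaktsis, Letzter, and Sgueglia~\cite{KLS1} with exactly $n$ colours. The last three authors~\cite{KLS2} also showed how to transfer uncoloured results in the perturbed model to rainbow ones if a small proportion of spare colours is allowed. Recent related work includes~\cite{AHPT,KS}.

We treat the factor problem for all $H$, with no spare colours. Throughout, $H$ has $h$ vertices and at least one edge, and $h$ divides $n$. For a graph $F$, let $m_0(F)$ and $m_1(F)$ be the maxima of $e(J)/v(J)$ and of $e(J)/(v(J)-1)$, respectively, over all $J\subseteq F$ with at least one edge. Both are $0$ if $F$ has no edges. Given $\alpha\in(0,1)$, set
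$$
k=\lfloor 1/(1-\alpha)\rfloor \qquad\text{and}\qquad \theta=1-k(1-\alpha),
$$
so that $0\le\theta<1/(k+1)<1-\alpha$. A \emph{partition} of $H$ is a division of $V(H)$ into $k+1$ possibly empty classes. Its \emph{density} is the largest value of $m_1$ on the graphs induced by the classes. Define
$$
\dsp=\text{the least density of a partition of $H$ having a class of size at most $\theta h$}.
$$

Let $M$ be a graph and let $f:V(H)\to V(M)$ be any map. The \emph{defect graph} $D_f$ consists of the edges $xy\in E(H)$ with $f(x)f(y)\notin E(M)$, including those with $f(x)=f(y)$. The \emph{index vector} of $f$ is $\ind(f)=(|f^{-1}(v)|)_{v\in V(M)}$. It lies in the lattice $\Lambda_M$ of integer vectors whose coordinate sum is divisible by $h$. Define
$$
\ddiv(M)=\min\big\{c\ge0:\ \text{the vectors $\ind(f)$ with $m_0(D_f)\le c$ generate $\Lambda_M$}\big\}.
$$
Let $\mathcal{M}_\alpha$ consist of $K_{k+1}$ and of all disjoint unions $K_a\sqcup K_b$ with $a,b\ge2$ and $\frac{a}{a-1}+\frac{b}{b-1}<\frac1\alpha$. The latter occur only when $\alpha<1/2$. Put
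$$
d=d(H,\alpha)=\max\Big\{\dsp,\ \max_{M\in\mathcal{M}_\alpha}\ddiv(M)\Big\}.
$$
A partition of $H$ is \emph{admissible} if its density is at most $d$. A nonempty subset $W$ of one of its classes is \emph{tight} if $e(H[W])=d(|W|-1)$. We call $(H,\alpha)$ \emph{rigid} if $d>0$ and, in every admissible partition, every vertex lies in a tight set of size at least two. Otherwise we call it \emph{flexible}. In particular, $(H,\alpha)$ is flexible whenever $d>\dsp$.

\begin{theorem}\label{th::main}
Let $H$ and $\alpha\in(0,1)$ be given and let $d=d(H,\alpha)$.
\begin{itemize}
\item[(i)] For every $\gamma>0$ there is a constant $C$ such that the following holds. Let $G\in\G_{\alpha+\gamma,n}$ and $r\ge e(H)n/h$. Suppose that $p=\omega(n^{-1/d})$ if $(H,\alpha)$ is flexible, and that $p\ge Cn^{-1/d}\ln n$ if it is rigid; if $d=0$, then any $p\ge 0$ is allowed. Then a uniformly random $r$-colouring of $G\cup\Gnp$ a.a.s. admits a rainbow $H$-factor.
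\item[(ii)] If $d>0$, then there are graphs $G\in\G_{\alpha,n}$ for which $G\cup\Gnp$ a.a.s. has no $H$-factor whenever $p=o(n^{-1/d})$. If $(H,\alpha)$ is rigid, then this holds whenever $p=o\big(n^{-1/d}(\ln n)^{1/e(H)}\big)$.
\end{itemize}
\end{theorem}

The two parts together force $d(H,\alpha)$ to be non-increasing in $\alpha$. This function takes finitely many values and vanishes for $\alpha\ge1-1/h$, and rigidity depends on $\alpha$ only through $k$ and $d$. Hence, for all but finitely many $\alpha$, we may apply part (i) with a slightly smaller $\alpha$ without changing its condition on $p$.

\begin{corollary}
For every $H$ and all but finitely many $\alpha\in(0,1)$, the thresholds for an $H$-factor and for a rainbow $H$-factor with $e(H)n/h$ colours, over all seeds in $\G_{\alpha,n}$, are both $n^{-1/d}$ if $(H,\alpha)$ is flexible. Both lie between $n^{-1/d}(\ln n)^{1/e(H)}$ and $n^{-1/d}\ln n$ if it is rigid.
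\end{corollary}

Here $n^{-1/0}$ means that no random edges are needed. The following examples show that each part of the statement is relevant.
\begin{itemize}
\item If $\alpha<1/h$, then $d=m_1(H)$ and the pair is flexible, which gives the threshold of~\cite{BTW}. If $H=K_h$ and $s=\lceil(1-\alpha)h\rceil\ge2$, then $d=s/2$ and the pair is flexible, which gives the threshold of~\cite{HMT}. The case $d=0$ gives an asymptotic form of~\cite{KO}.
\item For $H=K_{2,3}$, the threshold is $n^{-2/3}$, $n^{-1}$, $n^{-3/2}$ and $0$ on the intervals $(0,\frac15)$, $(\frac15,\frac25)$, $(\frac25,\frac12)$ and $(\frac12,1)$, respectively. On the third interval $\dsp=0$, and the threshold is due to disconnected seeds.
\item If $H$ is $K_5$ minus an edge and $\frac25<\alpha<\frac12$, then the pair is rigid and the threshold is $\ln n/n$ (see Remark~\ref{rem::K5}). Thus a logarithm may be needed on a whole interval of values of $\alpha$, and the factor $\ln n$ in part (i) cannot be lowered in general.
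\end{itemize}

\begin{remark}
Two questions are left open: the threshold at the finitely many exceptional values of $\alpha$, and the exact power of the logarithm for a general rigid pair. The first is already delicate for cliques~\cite{AKR,AKRT}.
\end{remark}

\section{Three obstructions}

In this section we prove part (ii) of Theorem~\ref{th::main}. Each seed is a blow-up of a small graph $M$, with independent parts. A copy of $H$ in the perturbed graph then defines a map $f:V(H)\to V(M)$, and the edges of $D_f$ must come from $\Gnp$.

\medskip\noindent
{\bf Space.} Suppose that $d=\dsp>0$ and $p=o(n^{-1/d})$. Let $G$ be complete $(k+1)$-partite, with $k$ parts of size $\lfloor(1-\alpha)n\rfloor$. Its last part has size $\theta n+O(1)$, and $G\in\G_{\alpha,n}$. A copy of $H$ with at most $\theta h$ vertices in the last part contains a subgraph $J$ of $\Gnp$ with $e(J)\ge d(v(J)-1)>0$. The expected number of such subgraphs is $o(n)$. Hence, a.a.s., all but $o(n)$ members of an $H$-factor would use at least $\lfloor\theta h\rfloor+1$ vertices of the last part. That part is too small for this.

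\medskip\noindent
{\bf Divisibility.} Suppose that $d=\ddiv(M)>0$ for some $M\in\mathcal{M}_\alpha$, and that $p=o(n^{-1/d})$. The vectors $\ind(f)$ with $m_0(D_f)<d$ generate a proper sublattice $L$ of $\Lambda_M$. Some difference $\mathbf{e}_i-\mathbf{e}_j$ of unit vectors is missing from $L$, since these differences and any one index vector generate $\Lambda_M$.

The graph $M$ has an $n$-vertex blow-up with minimum degree at least $\alpha n+\Omega(n)$. For $K_{k+1}$, take the balanced one. For $K_a\sqcup K_b$, take two Tur\'an graphs whose orders are in the ratio $\frac a{a-1}:\frac b{b-1}$. After moving one vertex from part $j$ to part $i$ if necessary, the vector of part sizes is not in $L$. A.a.s. $\Gnp$ contains no subgraph $J$ of $H$ with $e(J)\ge d\,v(J)$. Then every copy of $H$ has its index vector in $L$, so there is no $H$-factor.

\medskip\noindent
{\bf Covering.} Suppose that $(H,\alpha)$ is rigid and that $p=\lambda n^{-1/d}$ with $\lambda^{e(H)}=o(\ln n)$. By monotonicity we may assume that $\lambda\ge1$. Let $G$ be the balanced complete $(k+1)$-partite graph. Call $H[W]$ a \emph{tight graph} if $|W|\ge2$ and $W$ is tight in some admissible partition. Let $X$ be the number of vertices which lie in no copy of a tight graph in $\Gnp$.

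The expected number of such copies containing a given vertex is $O(\lambda^{e(H)})=o(\ln n)$. Harris's inequality therefore gives $\mathbb{E}X\ge n^{1-o(1)}$. Deleting an edge changes $X$ by at most $h$ times the number of copies of tight graphs containing that edge. So, by the Efron--Stein inequality, the variance of $X$ is at most a constant times the expected number of pairs of such copies which share an edge. Every subgraph $I$ of a tight graph with $e(I)\ge1$ has $n^{v(I)}p^{e(I)}\ge n$, and so this expectation is $O(n\lambda^{2e(H)})$. Thus $X\ge n^{1-o(1)}$ a.a.s.

By rigidity, a copy of $H$ containing a vertex counted by $X$ induces an inadmissible partition. It therefore contains a subgraph $J$ of $\Gnp$ with $e(J)>d(v(J)-1)$. A.a.s. there are at most $n^{1-c}$ such subgraphs, for some constant $c>0$, and so there is no $H$-factor. This completes the proof of part (ii). \qed

\begin{remark}\label{rem::K5}
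Let $H$ be $K_5$ minus an edge and let $\frac25<\alpha<\frac12$. The only partitions of $H$ into two triangle-free classes consist of an edge and a path on three vertices. Hence $\dsp=1$. These partitions give the index vectors $(2,3)$ and $(3,2)$, so $\ddiv(K_2)<1$. Every $K_a\sqcup K_b\in\mathcal{M}_\alpha$ has $a,b\ge4$, so a vertex of degree three can be sent to the other component with a star as the defect graph. It follows that $d=1$ and that the pair is rigid. Now take a balanced complete bipartite seed and $p=\ln n/(2n)$. A.a.s. $\Gnp$ has $n^{1/2-o(1)}$ isolated vertices but only $O(\ln^4n)$ triangles. Every copy of $H$ through one of these vertices uses one of these triangles, so there is no $H$-factor.
\end{remark}

\section{Rainbow copies and tilings of the reduced graph}

\subsection{Finding rainbow subgraphs}

Put $\ell=e(H)n/h$. Merging the $r\ge\ell$ colours into $\ell$ groups of almost equal size can only destroy rainbow subgraphs. We may therefore work with a colouring $\psi$ of all pairs in $[n]$, in which the pairs are coloured independently from $[\ell]$ and each colour has probability between $1/(2\ell)$ and $2/\ell$. This colouring is independent of the random graph.

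Our first lemma finds a single copy while spare colours remain.

\begin{lemma}\label{lem::one}
For every graph $F$, every $D\subseteq F$ and every $\xi>0$ there is a $c>0$ such that the following holds for large $n$. Let $Q$ be a set of at least $\xi\ell$ colours. Let $\mathcal{E}$ be a family of at least $\xi n^{v(F)}$ injections $V(F)\to[n]$, each mapping $E(F)\setminus E(D)$ into $E(G)$. Put
$$
\Phi=\min\big(\{n^2\}\cup\{n^{v(J)}p^{e(J)}:J\subseteq D,\ e(J)\ge1\}\big).
$$
With probability at least $1-e^{-c\Phi}$, some member of $\mathcal{E}$ maps $D$ into $\Gnp$ and maps $F$ to a rainbow graph with colours in $Q$.
\end{lemma}

\begin{proof}
By averaging, there are disjoint sets $Y_x\subseteq[n]$, for $x\in V(F)$, such that $\Omega(n^{v(F)})$ members of $\mathcal{E}$ send every $x$ into $Y_x$. Split $Q$ into almost equal sets $Q_e$, for $e\in E(F)$. For $xy\in E(F)$, call a pair between $Y_x$ and $Y_y$ \emph{usable} if its colour is in $Q_{xy}$ and, in case $xy\in E(D)$, it is an edge of $\Gnp$. These events are independent. Their probabilities are $\Theta(p)$ for edges of $D$ and $\Theta(1)$ for the other edges.

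The expected number of our injections with all edges usable is $\Omega(n^{v(F)}p^{e(D)})$. Pairs of injections which overlap in a subgraph $J\subseteq F$ contribute $O(n^{2v(F)-v(J)}p^{2e(D)-e(J\cap D)})$ to the correlation term in Janson's inequality~\cite{JLR}. Since $n^{v(J)}p^{e(J\cap D)}\ge\Phi$ whenever $e(J)\ge1$, the lemma follows.
\end{proof}

The last colours are used up by means of a theorem of Frankston, Kahn, Narayanan, and Park~\cite{FKNP}. It asserts that there is a constant $K_0$ with the following property. Let $\mathbf{S}$ be a random subset of a finite set, of size at most $s$, such that $\Prob(T\subseteq\mathbf{S})\le q^{|T|}$ for every $T$. Then a binomial random subset of density $K_0q\ln s$ contains a member of the support of $\mathbf{S}$ with probability tending to one as $s\to\infty$.

Rainbow versions of this theorem appear in~\cite{BFMar,HY}. We need one with unequal probabilities. Its proof uses McDiarmid's coupling~\cite{McD}, in the spirit of~\cite{FK}.

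\begin{lemma}\label{lem::spread}
There is a constant $K_1$ such that the following holds. Let $Y$ be a finite set and let $Q$ be a set of $s$ colours. Suppose that each $y\in Y$ independently receives at most one colour from $Q$, and receives any given colour with probability at least $\pi_y/s$. Let $\mathbf{S}$ be a random $s$-subset of $Y$ such that
$$
\Prob(T\subseteq\mathbf{S})\le\prod_{y\in T}q_y\quad\text{for every }T\subseteq Y,
$$
where $0<K_1q_y\ln s\le\pi_y$ for every $y$. Then, with probability tending to one as $s\to\infty$, some member of the support of $\mathbf{S}$ receives every colour of $Q$.
\end{lemma}

\begin{proof}
Colour $\mathbf{S}$ by a uniformly random bijection to $Q$, and regard the result as a subset of $Y\times Q$. It contains a given set $T'$ with probability at most $\prod_{(y,c)\in T'}(eq_y/s)$. Let $q=\min_yq_y$. Replace each $(y,c)$ by $\lceil q_y/q\rceil$ clones, and choose an independent uniformly random clone of each selected element. The resulting random set satisfies the hypothesis of the theorem above with parameter $eq/s$.

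In the binomial set given by that theorem, some clone of $(y,c)$ is present with probability at most $2eK_0q_y\ln s/s$. This is at most $\pi_y/s$ if $K_1=2eK_0$. So the conclusion holds in the model where each $y$ is offered each colour independently with probability $\pi_y/s$, and may use any one colour offered to it.

Pass from this model to the given one, one element $y$ at a time. Condition on all the other elements. Either success is already certain, or it occurs precisely when $y$ has a colour in a certain set $A\subseteq Q$. The latter event has probability at most $|A|\pi_y/s$ before the change, and at least $|A|\pi_y/s$ after it. Hence the probability of success never decreases.
\end{proof}

\subsection{Tiling the reduced graph}

The next proposition shows that the graphs in $\mathcal{M}_\alpha$ account for all obstructions of space and divisibility. The first part of its proof is a fractional form of Koml\'os's theorem~\cite{Kom}. The use of lattices goes back to~\cite{KO,KM}. Defect graphs are taken with respect to $R$.

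\begin{proposition}\label{prop::reduced}
Let $R$ be a graph on $[t]$ with $\delta(R)\ge(\alpha+\gamma/2)t$, and let $m$ be sufficiently large in terms of $H$, $R$ and $\gamma$. Suppose that $z\in\Lambda_R$ has all its coordinates in $[(1-\gamma/4)m,m]$. Then $z$ is a sum of index vectors of maps $f:V(H)\to[t]$, all of which satisfy $m_0(D_f)\le d$, and all but a bounded number of which satisfy $m_1(D_f)\le d$. The bound depends only on $H$, $\alpha$ and $R$.
\end{proposition}

\begin{proof}
Fix a partition attaining $\dsp$, with class sizes $\sigma_1h\ge\dots\ge\sigma_{k+1}h$. Thus $\sigma_{k+1}\le\theta$. Call a map \emph{basic} if it sends the $k+1$ classes to the $k+1$ vertices of a clique of $R$, in any order. Basic maps satisfy $m_1(D_f)\le d$. Let $L_0$ be the lattice generated by their index vectors. Any $k$ vertices of $R$ have a common neighbour, so every vertex and every edge of $R$ lies in a copy of $K_{k+1}$.

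\medskip\noindent
\emph{The cone.} We show that every real vector $w$ with coordinates in $[(1-\gamma/3)m,m]$ is a non-negative real combination of basic index vectors. Normalise $w$ to a probability measure. Each neighbourhood in $R$ then has measure greater than $\alpha$. If the assertion fails, then by Farkas's lemma there is a $y\in\mathbb{R}^t$ with $y\cdot w<0$ and $y\cdot\ind(f)\ge0$ for all basic $f$.

For $j=1,\dots,k+1$ in turn, let $v_j$ minimise $y$ on the common neighbourhood of $v_1,\dots,v_{j-1}$. Then $y(v_1)\le\dots\le y(v_{k+1})$, and the set $\{v:y(v)<y(v_j)\}$ has measure at most $(j-1)(1-\alpha)$. Hence
$$
y\cdot w\ \ge\ (1-\alpha)\sum_{j=1}^ky(v_j)+\theta y(v_{k+1})\ \ge\ \sum_{j=1}^{k+1}\sigma_jy(v_j).
$$
The second inequality holds because $\sigma_1+\dots+\sigma_j\ge j(1-\theta)/k=j(1-\alpha)$ for every $j\le k$. The last sum equals $y\cdot\ind(f)/h$ for a basic $f$, which is a contradiction.

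\medskip\noindent
\emph{The lattice.} Since $\sigma_{k+1}\le\theta<1/(k+1)$, the class sizes are not all equal, and their permutations span $\mathbb{R}^{k+1}$. Thus $L_0$ has full rank and $\Lambda_R/L_0$ is finite.

Let $L$ be generated by all $\ind(f)$ with $m_0(D_f)\le d$. We claim that $L=\Lambda_R$. As $\ddiv(K_{k+1})\le d$, we have $\mathbf{e}_i-\mathbf{e}_j\in L$ for every edge $ij$ of $R$. This proves the claim if $R$ is connected. Otherwise, consider any two components of $R$, with clique numbers $a,b\ge2$. By Tur\'an's theorem, they have more than $\frac a{a-1}\alpha t$ and $\frac b{b-1}\alpha t$ vertices, respectively. Hence $K_a\sqcup K_b\in\mathcal{M}_\alpha$. So $L$ contains a difference $\mathbf{e}_i-\mathbf{e}_j$ with $i$ in the first component and $j$ in the second, and the claim follows again.

\medskip\noindent
\emph{The decomposition.} By the claim, we can subtract from $z$ at most $|\Lambda_R/L_0|$ vectors $\ind(f)$ with $m_0(D_f)\le d$ and obtain some $z'\in L_0$. Let $u$ be the sum of all basic index vectors, and let $K$ be an integer independent of $m$. For large $m$, the vector $z'-Ku$ is a non-negative real combination of basic index vectors. Round its coefficients down. The remainder lies in $L_0$, and each of its coordinates is between $0$ and that of $u$. There are finitely many possible remainders. So, for a suitable $K$, each of them is an integer combination of basic index vectors with all coefficients at least $-K$. Adding $Ku$ back expresses $z'$ as a non-negative integer combination.
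\end{proof}

\section{Rainbow $H$-factors in the perturbed model}

In this section we prove part (i) of Theorem~\ref{th::main}. We first set aside a small supply of \emph{pieces}, which are parts of copies of $H$. Almost all other vertices are then covered greedily, in the amounts prescribed by Proposition~\ref{prop::reduced}. Finally, the pieces and the leftover vertices are assembled into copies of $H$ which use exactly the remaining colours. In the flexible case the densest parts of $H$ lie inside pieces. The assembly then has polynomial room to spare, and the logarithm in Lemma~\ref{lem::spread} costs nothing.

\medskip\noindent
{\bf Blocks.} We fix an admissible partition $\Pi$, a subdivision of its classes into \emph{blocks}, a vertex $x\in V(H)$ and a number $d'$ such that the following hold.
\begin{itemize}
\item[(B1)] The set $\{x\}$ is a block, and some edge of $H$ joins two different blocks.
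\item[(B2)] For any $j$ blocks in one class, at most $d'(j-1)$ edges of $H$ join two different ones.
\item[(B3)] If $(H,\alpha)$ is rigid, then $d'=d$. If it is flexible and $d>0$, then $0<d'<d$.
\end{itemize}
If the pair is rigid or $d=0$, take any admissible partition, let the blocks be singletons, and let $d'=d$. When $d=0$ there are no edges inside classes, and all references below to such edges are to be ignored.

Otherwise, take an admissible partition in which some vertex $x$ lies in no tight set of size at least two. Singletons are tight. If two tight sets $A$ and $B$ intersect, then $A\cup B$ is tight, because
$$
e(H[A\cup B])\ge e(H[A])+e(H[B])-e(H[A\cap B])\ge d(|A\cup B|-1).
$$
So the maximal tight sets partition $V(H)$, and we take them as the blocks. A union $W$ of $j\ge2$ blocks in one class is not tight. Hence fewer than $d(|W|-1)-d(|W|-j)=d(j-1)$ of its edges join different blocks, which gives (B2) and (B3). If no edge of $H$ joins different blocks, then $m_1(H)\le d$. In that case we start instead from the partition with classes $\{x\}$ and $V(H)\setminus\{x\}$, where $x$ is not isolated in $H$. This gives (B1). Contracting the densest subgraphs in this way is an idea of Gerke and McDowell~\cite{GM}.

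\medskip\noindent
{\bf Spread clique factors.} We use the regularity lemma and the counting lemma in their usual forms~\cite{KSi}. A pair is \emph{$(\eps,\delta)$-super-regular} if it is $\eps$-regular and each vertex is adjacent to at least a $\delta$-proportion of the other side. The following is a special case of the spread blow-up lemma of Nenadov and Pham~\cite{NP}; see also Pham, Sah, Sawhney, and Simkin~\cite{PSSS}.

\begin{theorem}\label{th::blowup}
For all $b\ge2$ and $\delta>0$ there are $\eps_0,K_2>0$ such that the following holds for large $N$. Let $\Gamma$ be a $b$-partite graph with parts of size $N$, every two of which form an $(\eps_0,\delta)$-super-regular pair. Then there is a random partition of $V(\Gamma)$ into $b$-cliques $C_1,\dots,C_N$ such that, for all distinct $o_1,\dots,o_j\in V(\Gamma)$ and all $a_1,\dots,a_j\in[N]$,
$$
\Prob(o_1\in C_{a_1},\dots,o_j\in C_{a_j})\le(K_2/N)^j.
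$$
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th::main}(i)]
Choose constants
$$
\eps\ll\eta\ll\mu\ll\rho\ll\gamma,\,1/h,\,1/k,
$$
and put $\delta=(\rho/4)^{h^2}$. Implicit constants may depend on all of these. The graph $\Gnp$ contains the union of two independent copies $G_1$ and $G_2$ of $\mathbb{G}(n,p/2)$. The colouring $\psi$ and the graph $G_2$ are exposed only when stated.

\medskip\noindent
{\bf Pools.} The regularity lemma gives a partition $U_0,U_1,\dots,U_t$ of $[n]$, with $1/\eps\le t=O(1)$, $|U_0|\le\eps n$ and $|U_1|=\dots=|U_t|=m$. It also gives a graph $R$ on $[t]$ with $\delta(R)\ge(\alpha+\gamma/2)t$, whose edges correspond to $\eps$-regular pairs of $G$ of density at least $\rho$.

Since $\alpha\ge1-1/k$, the Hajnal--Szemer\'edi theorem gives a family $\mathcal{K}$ of $\lfloor t/k\rfloor$ disjoint copies of $K_k$ in $R$. A set of at least $(\alpha+\gamma/2)t$ vertices of $R$ omits at most $(1/k-\gamma/2)t$ vertices. Therefore
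\begin{equation}\label{eq::cliques}
\text{every such set contains at least $\gamma t/3$ members of $\mathcal{K}$.}
\end{equation}
Also, each member of $\mathcal{K}$ has at least $\gamma t/2$ common neighbours in $R$.

Let every $i\in[t]$ choose some $K\in\mathcal{K}$ with $K\subseteq N_R(i)$, and write $P_i=(i,K)$. Let every $K\in\mathcal{K}$ choose a common neighbour $i$, which again gives a pair $(i,K)$. Choosing greedily, we ensure that nothing is chosen more than $1+3/\gamma$ times. Call all the resulting pairs \emph{pools}. There are at most $2t$ pools, and each cluster is involved in at most $10/\gamma$ of them.

A vertex is \emph{compatible} with the pool $(i,K)$ if it has at least $\rho m/2$ neighbours in $U_j$ for every $j\in K$. Every vertex of $G$ has this many neighbours in at least $(\alpha+\gamma/2)t$ clusters. So, by~\eqref{eq::cliques}, it is compatible with at least $\gamma t/3$ pools. For each $i$, move to $U_0$ the at most $k\eps m$ vertices of $U_i$ which are not compatible with $P_i$. Now $|U_0|\le(k+1)\eps n$. The edges of $R$ correspond to $2\eps$-regular pairs of density at least $\rho/2$, and a vertex compatible with $(i,K)$ retains at least $\rho m/3$ neighbours in each cluster of $K$.

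\medskip\noindent
{\bf Pieces.} Let $N=\lfloor\eta m\rfloor$. For each pool $P=(i,K)$, assign the classes of $\Pi$ bijectively to the clusters of $K\cup\{i\}$, with the class of $x$ assigned to $U_i$. For each block $B$, we choose a family $\mathcal{O}(P,B)$ of $N$ labelled copies of $H[B]$ in $G_1$, lying in the cluster assigned to the class of $B$. These copies are the \emph{pieces}, and all pieces are to be vertex-disjoint. They occupy at most $10hN/\gamma\le\mu m$ vertices of any cluster.

For a block with $|B|\ge2$, we have $m_1(H[B])\le d$, so Lemma~\ref{lem::one} applies with $F=D=H[B]$ and $\Phi=\omega(n)$. Ignoring the colours and taking a union bound, a.a.s. every set of $m/2$ vertices contains a copy of $H[B]$ in $G_1$. So the pieces can be found greedily. Permuting each cluster uniformly at random does not change the distribution of $G_1$. We may therefore assume that the pieces are uniformly random disjoint tuples in their clusters. This is the randomness shift used in~\cite{KKS,AH}.

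Define a graph $\Gamma_P$ whose parts are the families of $P$. Two pieces in different families are adjacent if their blocks lie in the same class, or if every pair of vertices between them is an edge of $G$. Expose $\psi$ on the edges of the pieces.

\begin{claim}\label{cl::pieces}
Asymptotically almost surely, the following hold for every pool $P$.
\begin{itemize}
\item[(a)] Every two parts of $\Gamma_P$ form a $\mu$-regular pair of density at least $2\delta$.
\item[(b)] If $v$ is compatible with $P$ and $B$ is not in the class of $x$, then at least $\delta N$ pieces of $\mathcal{O}(P,B)$ lie inside $N_G(v)$.
\item[(c)] In each family, at most $\mu N$ pieces have an edge whose colour appears on another edge of some piece.
\end{itemize}
\end{claim}

\begin{proof}
For (a), we need only consider blocks in different classes, say of sizes $a$ and $b$. Let $\sigma\ge\rho/2$ be the density between their clusters. By the counting lemma, the densities of $K_{a,b}$ and $K_{2a,2b}$ between these clusters are within $8h^2\eps$ of $\sigma^{ab}$ and $\sigma^{4ab}$, respectively. Up to $o(1)$, these are the expected densities of edges and of $4$-cycles between the two families. Both are concentrated, by the bounded differences inequality for random permutations. As $\eps\ll\mu$, the $4$-cycle criterion for regularity gives (a).

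In (b), the expected number of pieces in question is at least $(1-o(1))(\rho/3)^hN$. The same inequality shows that (b) fails for a given $v$ with probability $e^{-\Omega(n)}$, and we take a union bound.

The pieces have at most $2tNe(H)\le2\eta h\ell$ edges in total. So a given piece has an edge with a repeated colour with probability at most $4\eta h\,e(H)\le\mu/2$. Recolouring one edge changes the number of such pieces by at most three, and (c) follows by concentration.
\end{proof}

Fix an outcome satisfying the claim. From each family, discard the pieces described in (c). Discard also those with fewer than $\delta N$ neighbours in some other part of $\Gamma_P$; by (a) there are at most $h\mu N$ of these. Then discard further pieces until every family has exactly $N'=N-\lceil(h+1)\mu N\rceil$ members. The union of the remaining pieces is rainbow.

Each vertex of $U_0$ is compatible with at least $\gamma t/3$ pools, and $\eps\ll\gamma\mu\eta/k$. We can thus assign these vertices to compatible pools, with at most $\mu N$ going to any one pool. A vertex assigned to $P$ replaces a member of $\mathcal{O}(P,\{x\})$, which is discarded. Finally, put $w=\lceil\mu N\rceil$ and, for each $i\in[t]$, discard $w$ further original members of $\mathcal{O}(P_i,\{x\})$. This leaves $w$ vacancies in that family.

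\medskip\noindent
{\bf Covering the free vertices.} Call a vertex \emph{free} if it is now in no piece. All free vertices lie in $U_1\cup\dots\cup U_t$. Let $z_i$ be the number of free vertices in $U_i$, minus $w$. Then $(1-\gamma/4)m\le z_i\le m$. Moreover, $\sum_iz_i$ equals $n$ minus $hN'$ times the number of pools, so $z\in\Lambda_R$.

Let $s$ be the product of $N'$, the number of pools, and the number of edges of $H$ joining different blocks. This is the number of edges that the final assembly will add. By (B1), $s=\Theta(n)$.

\begin{claim}\label{cl::free}
Asymptotically almost surely there are disjoint copies of $H$ in $G\cup G_2$ which consist of free vertices and cover exactly $z_i$ vertices of each $U_i$, and whose union with the pieces is rainbow. This event depends only on pairs of free vertices whose colours have not yet been exposed.
\end{claim}

\begin{proof}
Apply Proposition~\ref{prop::reduced} to $z$. For each map $f$ in the resulting sum, we seek a copy of $H$ with every vertex $y$ in $U_{f(y)}$.

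Let $Z$ be any set of free vertices with at least $w$ vertices in each cluster. Since $\eps\ll\mu\eta$, the counting lemma gives $\Omega(n^h)$ injections of $V(H)$ into $Z$ which respect $f$ and send $E(H)\setminus E(D_f)$ into $G$. Only $O(n)$ colours have been exposed, so only $O(n^{h-1})$ of these injections use an exposed pair. We omit those.

First consider the boundedly many maps with $m_1(D_f)>d$, if there are any. Apply Lemma~\ref{lem::one} once, to the disjoint union of the corresponding copies of $H$, with $Q$ the set of colours absent from the pieces. The union $D$ of their defect graphs has $m_0(D)\le d$. Hence $\Phi\to\infty$, and these copies a.a.s. exist.

For a map with $m_1(D_f)\le d$ we have $\Phi=\omega(n)$. We may therefore take a union bound over the at most $2^{n+\ell}$ choices of $Z$ as above and of a set $Q$ of at least $s$ colours. A.a.s., every such choice admits the required copy inside $Z$, rainbow and with colours in $Q$. Now choose the remaining copies one at a time. Throughout, each cluster has at least $w$ uncovered free vertices. At least $s$ colours are unused throughout as well, since the pieces and all the required copies together have exactly $\ell-s$ edges.
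\end{proof}

\noindent
{\bf Assembly.} Fix copies as in Claim~\ref{cl::free}. Exactly $w$ free vertices of each $U_i$ remain, and all of them are compatible with $P_i$. Use them to fill the vacancies in $\mathcal{O}(P_i,\{x\})$. The set $Q$ of unused colours has size exactly $s$.

Every family now has $N'$ members. It differs from the original family by the deletion and insertion of at most $(h+8)\mu N$ pieces. Define $\Gamma_P$ on the new families by the same rule as before. By Claim~\ref{cl::pieces}(a) and (b), and because we discarded the pieces of low degree, all its pairs are $(\eps_0,\delta/2)$-super-regular. Here $\eps_0$ is given by Theorem~\ref{th::blowup}, and we use that $\mu\ll\rho$.

Apply Theorem~\ref{th::blowup} to each pool independently. Every clique obtained has one piece for each block, and so it labels $h$ vertices by $V(H)$. Let $\mathbf{S}$ be the random set of pairs which correspond, in these cliques, to edges of $H$ between different blocks. Then $|\mathbf{S}|=s$.

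Let $Y$ be the set of pairs which can occur in $\mathbf{S}$. Each vertex of a piece has a fixed label in $V(H)$, so each pair of $Y$ corresponds to a fixed edge of $H$. Call the pair \emph{inner} if this edge lies inside a class of $\Pi$, and \emph{outer} otherwise. Outer pairs are edges of $G$. Each pair of $Y$ joins two different pieces, at least one of which belongs to a block other than $\{x\}$. The vertices of that piece were never free. Hence neither $\psi$ nor $G_2$ has been exposed on $Y$.

\begin{claim}\label{cl::spread}
There is a constant $K_3$ such that every $T\subseteq Y$ with $e_1$ inner pairs and $e_2$ outer pairs satisfies
$$
\Prob(T\subseteq\mathbf{S})\le\big(K_3n^{-1/d'}\big)^{e_1}\big(K_3n^{-1/e(H)}\big)^{e_2}.
$$
\end{claim}

\begin{proof}
We may assume that the probability is positive. Contract each piece met by $T$ to a point. Suppose that the resulting multigraph has $j\le2|T|$ points and $c$ components. Each component must lie in one clique. Summing over the indices of these cliques gives
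$$
\Prob(T\subseteq\mathbf{S})\le(N')^c(K_2/N')^j\le K_3^{|T|}n^{-(j-c)}
$$
for a suitable $K_3$, since $N'=\Theta(n)$.

Consider a component with $j_0$ points. These correspond to distinct blocks, lying in $g$ classes, say. By (B2), the component has at most $d'(j_0-g)$ inner pairs. It has no outer pairs if $g=1$, and at most $e(H)$ in any case, so it has at most $e(H)(g-1)$. Summing the identity $j_0-1=(j_0-g)+(g-1)$ over the components gives $j-c\ge e_1/d'+e_2/e(H)$, as required.
\end{proof}

Say that a pair of $Y$ \emph{receives} a colour of $Q$ if $\psi$ assigns it that colour and, in case the pair is inner, it is an edge of $G_2$. Since $s=\Theta(\ell)$, the parameters of Lemma~\ref{lem::spread} may be taken to be $\pi_y=\Omega(p)$ for inner pairs and $\pi_y=\Omega(1)$ for outer pairs. By Claim~\ref{cl::spread}, the lemma applies provided that
$$
p\ge Cn^{-1/d'}\ln n
$$
for a sufficiently large constant $C$. No condition on $p$ is needed if $d=0$, as there are then no inner pairs. In the rigid case, the displayed inequality is our hypothesis. In the flexible case, it follows from $p=\omega(n^{-1/d})$ and $d'<d$.

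Thus, a.a.s., some outcome of $\mathbf{S}$ consists of edges of $G\cup G_2$ and uses each colour of $Q$ exactly once. These edges join the pieces into copies of $H$. Together with the copies from Claim~\ref{cl::free}, they form a rainbow $H$-factor of $G\cup\Gnp$.
\end{proof}

\end{document}
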